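# Stable self-localized states from competition alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the nonlocal Kolmogorov-Fisher model supports stable patches of enhanced population on a stable homogeneous background without any facilitative interaction. The kernel can be positive, smooth, isotropic and strictly decreasing with distance. It can be taken arbitrarily close to a Gaussian, with the same moments up to any given order. The result holds in every dimension, and a single kernel can support any prescribed finite number of different patches. The proof starts from an exactly solvable cluster of Gaussian lumps and places it in a populated background. A general persistence result then removes the negative part of the kernel.

## I. Introduction

Species competing along a niche axis may coexist uniformly or gather into a periodic array of lumps. A third possibility is a solitary group of lumps in an otherwise uniform community. Such a self-localized state would let some species remain dominant only because of their history.

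Paulau, Gomila, López and Hernández-García [1] looked for these states in the one-dimensional nonlocal Kolmogorov-Fisher model. They found stable ones numerically in a fourth-order truncation whose coefficients are moments of the kernel. The coefficients they needed violate an inequality obeyed by all positive kernels. In the full model they computed an unstable state with a sign-changing kernel. They concluded that facilitation is necessary, while noting that their argument was not rigorous.

Rigorous work on the steady states of this model has concentrated on constant and periodic solutions. Nonconstant ones are excluded for kernels with positive Fourier transform or short range [2,3]. Periodic ones appear when the transform changes sign [4–6], and their selection in the plane has recently been analyzed [7]. Small changes of a Gaussian kernel are known to produce lumps by destabilizing the uniform state [8]. Localized populations have been obtained in models with an Allee effect, on an empty background [9,10]. We know of no proof that the quadratic model has a stable localized state on a populated background, for a kernel of either sign.

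Here we give such a proof for purely competitive kernels, which reverses the conclusion of Ref. [1]. We also show that no finite set of moments can rule these states out. The construction works far from a pattern-forming threshold and uses no numerical computation.

Section II states the result. Section III solves a model of interacting Gaussian lumps. Section IV turns its equilibrium into a localized state for a sign-changing kernel, and Section V makes the kernel positive. Section VI concludes. The Appendix contains the nonlinear stability argument and the estimates on the background.

## II. The nonlocal model and its localized states

The density $\Psi(x,t)$, $x\in\mathbb R^d$, obeys

$$\partial_t\Psi=D\Delta\Psi+\Psi\,(r-G*\Psi),\qquad D,r>0. \tag{1}$$

The kernel is real, radial and integrable, with $\int G>0$. It is purely competitive if $G\ge0$. The homogeneous state is $\Psi_0=r/\int G$. For any length $\delta$, setting $\Psi=\Psi_0\,u(x/\delta,Dt/\delta^2)$ gives

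$$\partial_tu=\Delta u-u\,K*(u-1),\qquad K(x)=\Psi_0\delta^{d+2}G(\delta x)/D. \tag{2}$$

The background $u=1$ is stable when

$$\ell(k):=|k|^2+\hat K(k)>0\quad\text{for all }k. \tag{3}$$

A *self-localized state* is a positive nonconstant steady state $U$ with $U-1\in H^s$ for every $s$. It has *$N$ lumps at level $\Lambda$* if exactly $N$ connected components of $\{U>\Lambda\}$ meet $\{U>2\Lambda\}$. Our states will be *even*, meaning even in each coordinate. The linearization at $U$ is

$$\mathcal Aw=\Delta w-\frac{\Delta U}{U}\,w-U\,K*w. \tag{4}$$

It is a relatively compact perturbation of the Fourier multiplier $-\ell$. Under (3), its $L^2$ spectrum in $\operatorname{Re}\lambda\ge0$ therefore consists of finitely many eigenvalues of finite multiplicity.

The kernel of $\mathcal A$ contains the space $Z$ spanned by the infinitesimal translations and rotations of $U$. Its dimension is at most $q:=d(d+1)/2$. If $U$ is even, averaging over the coordinate reflections annihilates $Z$, so $Z$ contains no nonzero even function.

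We call $U$ *stable* if (3) holds and the eigenvalues with $\operatorname{Re}\lambda\ge0$ have total algebraic multiplicity $\dim Z$. By Appendix A this implies nonlinear stability: after any small, bounded, uniformly continuous perturbation, the solution converges uniformly and exponentially to a rigidly displaced copy of $U$.

**Theorem.** *Let $d\ge1$ and let $\bar G$ be a radial integrable kernel with $0<\hat{\bar G}(k)\le C|k|^{-d-\alpha}$ for some $\alpha>0$. Fix $\eta>0$, integers $0\le n<\alpha$ and $n'\ge0$, and a finite set $\mathcal N$ of odd integers $\ge2d+3$. For every sufficiently small $D/r$ there is a radial kernel $G$ with the following properties.*

*(a) $G-\bar G$ is smooth, is supported in $|x|<\eta$, and has $C^n$ norm less than $\eta$. Its moments of orders $0,\dots,n'$ vanish.*

*(b) The homogeneous state of (1) is stable. For each $N\in\mathcal N$, Eq. (1) has a stable self-localized state with $N$ lumps, at a common level above $\Psi_0/\eta$.*

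*(c) Property (b) persists under all sufficiently small radial $L^1$ perturbations of $G$.*

The hypothesis holds for $\bar G=e^{-|x|^p}$ with $0<p<2$ and $\alpha=p$, because $\hat{\bar G}$ is proportional to a symmetric stable density, which is positive and decays like $|k|^{-d-p}$ [11]. For the Gaussian it holds with any $\alpha$. In all these cases $G>0$ when $\eta$ is small. For the Gaussian with $n=2$, $G$ is also strictly log-concave, and hence strictly decreasing in $|x|$.

The reference kernel itself has no self-localized state for any $D$. Indeed, multiplying $\Delta U/U=K*(U-1)$ by $U-1$ gives

$$-\int\frac{|\nabla U|^2}{U^2}=\int(U-1)\,K*(U-1),$$

and the right side is nonnegative if $\hat K\ge0$ (compare [2]). Conversely, if $\hat{\bar G}$ is negative somewhere, (3) fails for all nearby kernels at small $D/r$. The theorem therefore cannot extend to such reference kernels.

We shall twice use the following consequence of Schur triangularization. If an operator $\mathcal A$ has more than $q'$ eigenvalues in $\operatorname{Re}\lambda\ge0$, counted with algebraic multiplicity, there is an orthonormal row $w=(w^1,\dots,w^{q'+1})$ with

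$$\mathcal Aw=wT,\qquad T\text{ triangular},\quad\operatorname{Re}T_{aa}\ge0. \tag{5}$$

## III. A solvable cluster of lumps

### A. Positions

For each $N=2M+3\in\mathcal N$ we choose a *frame* of points $X_i$. It consists of a center $X_0=0$, an inner pair $X_\pm=\pm t_0e_1$, and $M\ge d$ outer pairs $\pm t_ke_{a(k)}$, with at least one outer pair on each coordinate axis. The positive numbers $t_k$ of all the frames together are algebraically independent over $\mathbb Q$.

Let $\Sigma$ be the set of distances occurring within frames, including $0$. Their squares have the forms

$$0,\qquad t_k^2,\qquad 4t_k^2,\qquad (t_k\pm t_{k'})^2,\qquad t_k^2+t_{k'}^2, \tag{6}$$

with $k\ne k'$ in the same frame. Two pairs of points at the same nonzero distance are therefore related by coordinate reflections.

For each frame we claim that

$$\max_j\operatorname{dist}(|x-X_j|,\Sigma)\ge c\min_j|x-X_j|\quad\text{for all }x. \tag{7}$$

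This is clear near the $X_j$ and near infinity. By compactness it remains to show that the left side vanishes only on the frame.

Suppose it vanishes at $x$. For each $k$ in the frame, the parallelogram law expresses $2|x|^2+2t_k^2$ as a sum of two forms (6), and this is a polynomial identity in the $t$'s. In each form (6) the coefficients of the squares add up to $0$, $1$, $2$ or $4$. Two forms cannot give a total of $10$, and a total of $6$ leaves an odd coefficient. Hence $x=0$ or $|x|^2=t_{k'}^2$ for some $k'$. In the second case, taking $k\neq k'$ shows that $k'$ belongs to the frame. Taking $k=k'$ then shows that one of the distances from $x$ to the pair $k'$ is zero. This proves (7).

### B. Gaussian equilibrium

Give each lump its own copy of $\mathbb R^d$ and consider

$$\partial_tu_i=\Delta u_i-u_i\sum_jK_{ij}*u_j,\qquad K_{ij}(y)=A_{ij}+\tfrac12y^TB_{ij}y. \tag{8}$$

Here $B_{ii}=0$ and $B_{ij}=b_{ij}e_{ij}e_{ij}^T$, where $e_{ij}$ is the unit vector along $X_i-X_j$. The coefficients are symmetric in $i,j$.

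Quadratic fitness preserves Gaussians, as is well known (see [12]; moment equations for several lumps of (1) appear in [13]). The masses $m_i$, means $y_i$ and covariances $S_i$ obey

$$\begin{aligned}
\dot m_i&=-m_i\sum_jm_j\left[K_{ij}(y_i-y_j)+\tfrac12\operatorname{tr}B_{ij}(S_i+S_j)\right],\\
\dot y_i&=-S_i\sum_jm_jB_{ij}(y_i-y_j),\\
\dot S_i&=2I-S_iH_iS_i,\qquad H_i=\sum_jm_jB_{ij}.
\end{aligned} \tag{9}$$

We fix a small $\mu>0$ and afterwards a small $\tau>0$, common to all frames. Set

$$m_0=3\mu^2,\quad m_\pm=1,\quad m_{\rm outer}=38/M,\qquad b_{0\pm}=\mu^{-2},\quad b_{+-}=-1.$$

Every pair containing an outer lump has the weak coupling $b_{ij}=\tau^2$.

By symmetry the $H_i$ are diagonal. We have $(H_0)_{11}=2\mu^{-2}+O(\tau^2)$ and $(H_\pm)_{11}=2+O(\tau^2)$. All other diagonal entries are positive multiples of $\tau^2$. Put $y_i=0$ and $S_i=(2H_i^{-1})^{1/2}$.

For $\xi\in\mathbb R^N$ let $\bar\xi=(\xi_++\xi_-)/2$, and let $z$ be the mean of the outer components. Define a symmetric matrix $P$ by

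$$\xi\cdot P\xi=\tfrac92(\xi_0-z)^2-\tfrac14(\bar\xi-z)^2+p_1(\xi_+-\xi_-)^2+p_2\sum_{j\ \rm outer}(\xi_j-z)^2,$$

and set

$$A_{ij}=\frac{P_{ij}}{m_im_j}-\tfrac12\operatorname{tr}B_{ij}(S_i+S_j).$$

The rows of $P$ sum to zero, so this is an equilibrium of (9). We denote its Gaussians by $\varphi_i$.

A convolution kernel requires all $A_{ii}$ to be equal. Since $A_{00}=1/(2\mu^4)$, we impose

$$p_1-\frac1{16}=A_{00},\qquad \frac{17}{16M^2}+p_2\Big(1-\frac1{2M}\Big)=\frac{38^2}{M^2}A_{00}.$$

For small $\mu$ this gives $p_1,p_2>1$. All coefficients are invariant under the reflections. Consequently $A_{ij}$ and $b_{ij}$ are functions $A(l)$, $b(l)$ of the distance $l=|X_i-X_j|\in\Sigma$ alone, with $b(0)=0$.

### C. Stability

On linearizing (9), the positions decouple from the other variables. They follow a gradient flow, in a positive definite metric, of

$$\sum_{i<j}m_im_jb_{ij}\,[e_{ij}\cdot(y_i-y_j)]^2.$$

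With $a_\pm=e_1\cdot(y_\pm-y_0)$, the three strong couplings contribute $3a_+^2+3a_-^2-(a_+-a_-)^2\ge a_+^2+a_-^2$. The form is thus nonnegative, and it vanishes only if all distances are preserved to first order. The frame spans $\mathbb R^d$, so this means an infinitesimal rigid motion. The position block has a semisimple zero eigenvalue of multiplicity $q$, and its other eigenvalues are negative.

Next let $\xi_i$ be the relative mass perturbations. Let $\sigma_0,\sigma_\pm$ be the perturbations of $(S_0)_{11},(S_\pm)_{11}$, and put $\bar\sigma=(\sigma_++\sigma_-)/2$. We first consider these variables at $\tau=0$.

The outer differences $\xi_j-z$ decay at rate $p_2M/38$. The pair $(\xi_+-\xi_-,\sigma_+-\sigma_-)$ evolves with the stable matrix $\left(\begin{smallmatrix}-2p_1&-3/2\\-1&-4\end{smallmatrix}\right)$. The remaining equations are

$$\begin{aligned}
3\mu^2\dot\xi_0&=-\tfrac92(\xi_0-z)-3\bar\sigma-3\sigma_0,\\
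\dot\sigma_0&=-4\sigma_0/\mu-2\bar\xi,\\
\dot{\bar\xi}&=\tfrac18(\bar\xi-z)-\tfrac12\bar\sigma-\tfrac32\sigma_0,\\
\dot{\bar\sigma}&=-4\bar\sigma-3\xi_0+\bar\xi,\\
76\,\dot z&=\tfrac92(\xi_0-z)-\tfrac14(\bar\xi-z).
\end{aligned} \tag{10}$$

Suppose (10) has eigenvalues with $\operatorname{Re}\lambda\ge0$ along a sequence $\mu\to0$. The first two equations allow the normalization $|(\bar\xi,\bar\sigma,z)|=1$ and give $\sigma_0=O(\mu)$, $\xi_0=O(1)$. The last three then bound $\lambda$, so that $\xi_0=z-\frac23\bar\sigma+O(\mu)$. Any limit of $\lambda$ is therefore an eigenvalue of

$$\begin{pmatrix}1/8&-1/2&-1/8\\1&-2&-3\\-1/304&-3/76&1/304\end{pmatrix}.$$

Its characteristic polynomial is

$$\lambda^3+\frac{569}{304}\lambda^2+\frac18\lambda+\frac1{76}. \tag{11}$$

Since $\frac{569}{304}\cdot\frac18>\frac1{76}$, the Routh-Hurwitz criterion places all roots in $\operatorname{Re}\lambda<0$. This contradiction shows that (10) is stable for small $\mu$.

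To restore $\tau$, write the perturbation of $S_i$ as $S_i^{1/2}\Gamma_iS_i^{1/2}$. The entry $(a,a')$ of $\Gamma_i$ is damped at rate $2/(S_i)_{aa}+2/(S_i)_{a'a'}$. It couples only to the masses, through the matrices $S_i^{1/2}B_{ij}S_i^{1/2}$, and these are $O(\tau)$ for weak couplings.

Group the variables already treated with the entries $(1,a)$, $a\ge2$, of $\Gamma_0,\Gamma_\pm$, which are damped and uncoupled at $\tau=0$. All other entries have damping rates proportional to $\tau$. The Jacobian becomes

$$\begin{pmatrix}F+O(\tau)&O(\tau)\\O(\tau)&-\tau F'\end{pmatrix},$$

with $F$ stable and $F'$ positive diagonal. For $\operatorname{Re}\lambda\ge0$ the Schur complement is $\lambda+\tau F'+O(\tau^2)$, uniformly in $\lambda$. It is invertible for small $\tau$, so the mass and covariance block is stable.

Finally we allow non-Gaussian perturbations. Let $\mathcal A_*$ be the linearization of (8), acting on functions with $e^{|y|}w_i\in L^2$. It is the sum of two parts:

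- harmonic oscillators $\Delta-\sum_jK_{ij}*\varphi_j$, whose top eigenfunctions are the $\varphi_i$, with eigenvalue $0$;
- a coupling with range in the space $\mathcal P$ of vectors whose components are $\varphi_i$ times a polynomial of degree at most two.

The oscillators preserve $\mathcal P$ and are strictly negative on $\mathcal P^\perp$. Every generalized eigenfunction with $\operatorname{Re}\lambda\ge0$ therefore lies in $\mathcal P$, where $\mathcal A_*$ is the Jacobian of (9). We have proved the following.

**Proposition 1.** *The generalized eigenfunctions of $\mathcal A_*$ with $\operatorname{Re}\lambda\ge0$ span exactly the $q$-dimensional space of rigid displacements of the frame.*

## IV. Self-localized solutions

**Proposition 2.** *There is a radial $K\in C_c^\infty$ for which (2) has an even, stable, self-localized state with $N$ lumps for every $N\in\mathcal N$. The common level can be made arbitrarily high.*

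We first realize the cluster in empty space and then populate its surroundings. The kernels do not depend on the frame, so we may treat one frame at a time.

### A. The cluster in empty space

Let $R$ be large and $L=R^{1/4}$. Take a smooth cutoff $0\le\omega\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define

$$K_R(x)=L^3+\sum_{l\in\Sigma}\omega\Big(\frac{|x|-Rl}{L}\Big)\Big[A(l)+\tfrac12b(l)(|x|-Rl)^2-L^3\Big].$$

We solve $\Delta\varphi=\varphi\,K_R*\varphi$ near $\varphi^0=\sum_i\varphi_i(\cdot-RX_i)$.

Taylor expansion for $|y|\le L$, and the bound $|K_R|\le CL^3$ for $|y|\ge L$, give

$$\begin{aligned}
|K_R(RX_i-RX_j+y)|&\le C(1+|y|)^3,\\
|K_R(RX_i-RX_j+y)-K_{ij}(y)|&\le CR^{-1}(1+|y|)^7.
\end{aligned} \tag{12}$$

With $\gamma(x)=\min_i|x-RX_i|$ we also have

$$V^0:=K_R*\varphi^0\ge c\min(\gamma,L)^2-C. \tag{13}$$

To see this, note that the mass of each Gaussian beyond radius $L$ is exponentially small. If $\gamma\ge C_1L$ with $C_1$ large, (7) provides a lump whose distance to $x$ is at least $3L$ away from $R\Sigma$. That lump contributes at least $cL^3$, and the others at least $-CL^2$. If $\gamma\le C_1L$, then at the relevant distances $K_R$ lies above the parabolas in its definition. Hence $V^0(RX_i+y)\ge\frac12y^TH_iy-C$ there.

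We use the Hilbert norm $\|w\|_X=\|e^\gamma w\|_2$. By (12), the residual of $\varphi^0$ is $O(R^{-1})$ in $X$, and

$$|K_R*w|\le C(1+\gamma)^3\|w\|_X,\qquad |K_R*w|\le CL^3\|w\|_X. \tag{14}$$

Let $\mathcal A_cw=\Delta w-(K_R*\varphi)w-\varphi K_R*w$, for any $\varphi$ with $\|\varphi-\varphi^0\|_X=O(R^{-1})$. By (14), $\mathcal A_c$ differs from $\Delta-V^0$ by an operator bounded uniformly in $R$. Integration by parts with $|\nabla\gamma|\le1$ gives the Agmon-type estimate

$$\|\nabla(e^\gamma w)\|_2^2+\int V^0e^{2\gamma}|w|^2\le-\operatorname{Re}\langle\mathcal A_cw,w\rangle_X+C\|w\|_X^2. \tag{15}$$

For fixed $R$, $\mathcal A_c$ is a relatively compact perturbation of $\Delta-V_\infty$, where $V_\infty=L^3\int\varphi$. It is sectorial, and its essential spectrum in $X$ lies in $\operatorname{Re}\lambda\le1-V_\infty<0$.

Consider a sequence $R\to\infty$ and unit vectors $w$ for which the left side of (15) is bounded. By (13) and Rellich's theorem, a subsequence of the translates $w(\cdot+RX_i)$ converges locally to an $N$-tuple, with no loss of norm. By (12), equations involving $\mathcal A_c$ pass to the corresponding equations for $\mathcal A_*$. This has two consequences for large $R$.

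1. $\mathcal A_c$ has a uniformly bounded inverse on even functions. Otherwise the limit would be a nonzero reflection-invariant element of $\ker\mathcal A_*$, and no rigid displacement has this symmetry.
2. $\mathcal A_c$ has at most $q$ eigenvalues in $\operatorname{Re}\lambda\ge0$. Otherwise take (5) with $q'=q$. Estimate (15) bounds the form norm of each $w^a$, and hence all entries of $T$. The limit is an invariant subspace of dimension $q+1$, contrary to Proposition 1.

The quadratic term has norm at most $CL^3=o(R)$. The first consequence and the contraction principle therefore give an even solution with $\|\varphi-\varphi^0\|_X=O(R^{-1})$.

Its potential $V=K_R*\varphi$ equals $V^0+o(1)$, and so exceeds $9$ where $\gamma$ is larger than a fixed constant. Elliptic estimates near the lumps, and the maximum principle elsewhere, show that $\varphi>0$ and that $\varphi-\varphi^0\to0$ uniformly. For fixed $R$ they also give $|\varphi|+|\nabla\varphi|\le Ce^{-2|x|}$.

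Since the frame spans $\mathbb R^d$, $\varphi$ has no continuous symmetry. Its $q$ rigid motions thus exhaust the spectrum in $\operatorname{Re}\lambda\ge0$. We now fix $R$.

### B. Populating the background

Let $\chi_\rho(x)=\chi(|x|-\rho)$ be a smooth cutoff, equal to $1$ for $|x|\le\rho$ and to $0$ for $|x|\ge\rho+1$. For large $\rho$ set

$$K^\rho=\chi_\rho K_R,\qquad J=\frac{K^\rho}{\int K^\rho},\qquad\kappa=\rho^{-8d},\qquad\varepsilon=\frac{\kappa}{\int K^\rho}\asymp\kappa\rho^{-d}.$$

The kernel of Proposition 2 is $K=\varepsilon K^\rho=\kappa J$. It satisfies (3), because $\hat J(k)\ge1-C\rho^2|k|^2$ and $\kappa\rho^2\to0$. For $u=\varepsilon U$ the steady equation reads

$$\Delta u+u(\kappa-K^\rho*u)=0. \tag{16}$$

Put $W=L^3\chi_\rho*\varphi\ge0$ and $\Theta=V_\infty-V=O(e^{-2|x|})$, so that $K^\rho*\varphi=W-\Theta$. Following the gluing method for concentrating solutions [14], we write $u=f+\varepsilon h$ and split (16) into

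$$\begin{aligned}
\Delta f-(V+Q)f+\varepsilon\Theta h&=0,\\
\Delta h-(W+Q)h+\varepsilon^{-1}(V_\infty-W)f&=0,
\end{aligned} \tag{17}$$

where $Q=K^\rho*(f-\varphi)+\kappa(J*h-1)$. The first equation plus $\varepsilon$ times the second is (16).

The component $f$ describes the cluster. The component $h$ describes a logistic population outside the absorbing region created by $W$. Appendix B proves that, for large $\rho$, system (17) has an even solution such that $U=u/\varepsilon$ is a stable self-localized state and $\|u-\varphi\|_\infty\to0$.

Choose $\Lambda_0$, independently of $R$, below half the height of every $\varphi_i$. For large $R$, any function uniformly close to $\varphi^0$ has $N$ lumps at level $\Lambda_0$. So $U$ has $N$ lumps at level $\Lambda_0/\varepsilon$, which proves Proposition 2.

## V. Localized states with a purely competitive kernel

A very broad positive kernel changes $\hat K$ only near $k=0$. The next result shows that a localized state survives such a change, however large it is.

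**Proposition 3.** *Let $K$ have an even, stable, self-localized state $U$. Let $K_j$ be radial integrable kernels such that*

*(i) $\ell_j(k)=|k|^2+\hat K_j(k)\ge c(1+|k|^2)$, with $c>0$ independent of $j$;*

*(ii) $\hat K_j\to\hat K$ uniformly on $|k|\ge k_0$, for every $k_0>0$.*

*Then for large $j$ the kernel $K_j$ has an even, stable, self-localized state $U_j$, and $U_j\to U$ uniformly.*

*Existence.* Dividing the steady equation by $U=1+v$ removes the kernel from the nonlinear term:

$$v=\ell^{-1}\mathcal F(v),\qquad\mathcal F(v)=-\frac{v\,\Delta v}{1+v}. \tag{18}$$

Fix an integer $s>d/2+1$. Near $U-1$, the map $\mathcal F$ is smooth from $H^{s+2}$ to $H^s\cap L^1$. The Fourier transform of an $L^1$ function is bounded, so (i) and (ii) give

$$\|\ell_j^{-1}-\ell^{-1}\|_{H^s\cap L^1\to H^{s+2}}\le Ck_0^{d/2}+o(1)$$

for every small $k_0$. This norm therefore tends to zero.

The derivative of $v-\ell^{-1}\mathcal F(v)$ at $U-1$ is $-\ell^{-1}U^{-1}\mathcal A$. It is Fredholm of index zero and injective on even functions. The implicit function theorem gives even solutions $v_j\to U-1$ in $H^{s+2}$. Then $U_j=1+v_j>0$, and elliptic regularity puts $v_j$ in every Sobolev space.

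*Stability.* Local $C^1$ convergence gives $\dim Z_j\ge\dim Z$ for large $j$. It suffices to exclude (5) for $\mathcal A_j$ with $q'=\dim Z$. Suppose it holds along a subsequence, with rows $w_j$ orthonormal in $L^2(dx/U_j)$. In this inner product,

$$-\langle\mathcal A_jw,w'\rangle=\int\frac{\nabla w\cdot\nabla\bar w'}{U_j}+\int\bar w'\,K_j*w+O\big(\|w\|_{H^1}\|w'\|_2\big).$$

The $\hat K_j$ are uniformly bounded below. The condition $\operatorname{Re}(T_j)_{aa}\ge0$ therefore bounds both $\|w_j^a\|_{H^1}$ and $\int\bar w_j^a\,K_j*w_j^a$. The Cauchy-Schwarz inequality for the nonnegative multiplier $\hat K_j+C$ then bounds all entries of $T_j$. Pass to a subsequence on which $T_j\to T$ and $w_j$ converges weakly in $H^1$.

Equation (5) can be written as

$$\ell_jw_j+w_jT_j=\frac{v_j}{U_j}\,(w_jT_j-\Delta w_j)-\frac{\Delta U_j}{U_j^2}\,w_j.$$

The coefficients on the right converge in $C^1$ and vanish at infinity, so the right side converges strongly in $H^{-2}$. By (i) and triangularity, $\|(\ell_j(k)+T_j)^{-1}\|\le C/(1+|k|^2)$. This matrix converges for every $k\ne0$.

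Dominated convergence now gives $w_j\to w$ strongly in $L^2$. The limit is orthonormal in $L^2(dx/U)$ and satisfies $\mathcal Aw=wT$, which contradicts the stability of $U$. ∎

*Proof of the Theorem.* Take $K$ from Proposition 2, with level above $1/\eta$, and choose $\beta\in(n,\alpha)$. Let $\zeta$ be smooth, radial and supported in $|x|<\eta/2$, with $\hat\zeta(k)=1+O(|k|^{n'+1})$. For example, take $\hat\zeta=1-(1-\hat\zeta_0)^{n'+1}$ with a narrow radial bump $\zeta_0$ of unit mass. With $\zeta_\delta(x)=\delta^d\zeta(\delta x)$, put

$$K_\delta=K-K*\zeta_\delta+\delta^{-\beta}\bar G(\delta\,\cdot).$$

Then

$$\hat K_\delta(k)-\hat K(k)=-\hat K(k)\hat\zeta(k/\delta)+\delta^{-\beta-d}\hat{\bar G}(k/\delta). \tag{19}$$

The last term is positive and at most $C\delta^{\alpha-\beta}|k|^{-d-\alpha}$, so (ii) holds as $\delta\to0$.

For (i), choose $k_1$ so that the first term on the right of (19) has modulus below $\frac12\min\ell$ when $|k|\ge k_1\delta$. When $|k|\le k_1\delta$, the last term is at least $c\delta^{-\beta-d}$ and dominates the first. Thus $|k|^2+\hat K_\delta\ge\ell/2$. By Proposition 3, for all small $\delta$ the kernel $K_\delta$ has the required states, with the same lump counts.

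Now define

$$G(x)=\bar G(x)+\delta^\beta(K-K*\zeta_\delta)(x/\delta),\qquad \frac Dr=\frac{\delta^{d+2+\beta}}{\int\bar G}. \tag{20}$$

The difference $G-\bar G$ has $C^n$ norm $O(\delta^{\beta-n})$ and support in $|x|\le\eta/2+O(\delta)$. Its Fourier transform is $O(|k|^{n'+1})$ at the origin. This proves (a), and in particular $\int G=\int\bar G$.

The rescaling (2) turns (20) into $K_\delta$, which proves (b). Kernels converging in $L^1$ to one satisfying (3) eventually obey (i) and (ii), so Proposition 3 also gives (c). ∎

Proposition 3 applies beyond our construction. Suppose the radial derivative of $K$ is bounded by $C|x|e^{-|x|^2}$, as it is for the facilitative kernel used in Ref. [1]. Then $K+\delta^{-3}e^{-\delta^2|x|^2}$ is positive and strictly decreasing for small $\delta$. Every even stable localized state of such a $K$ is therefore reproduced, to any accuracy, by competition alone.

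## VI. Conclusions

Pairwise competition and diffusion suffice for stable self-localization on a populated background, in any dimension and for an open set of kernels. A community that is stable to all small disturbances can still support many different permanent patches of dominant species.

The coefficients of a differential truncation are moments of the kernel. At any fixed order our kernels can have the same truncation as the Gaussian, which has no localized states. Such a truncation therefore cannot decide whether they exist, and this is why the moment bound of Ref. [1] does not carry over to the full model.

The construction requires small $D/r$ and fine structure in the kernel, and we have not estimated the size of the stability region. It does not settle whether the unperturbed kernels $e^{-|x|^p}$, $p>2$, support stable localized states.

## Appendix: Stability estimates

### A. Symmetry modes and nonlinear stability

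Let $U$ be self-localized and let (3) hold. For $s>d/2$, the operator $\mathcal A:H^{s+2}\to H^s$ is Fredholm. Hence, for a large ball $B$,

$$\|w\|_{H^{s+2}}\le C\|\mathcal Aw\|_{H^s}+C\|w\|_{L^2(B)}.$$

For a rigid motion $g$ near the identity, $w=U\circ g-U$ is small in $H^s$ and satisfies $\mathcal Aw=w\,K*w$. Thus $\|w\|_{H^{s+2}}\le C\operatorname{dist}(g,\mathrm{id})$. It follows that $Z\subset H^{s+2}$ and that $g\mapsto U\circ g-1$ is $C^1$ in that space.

Now consider $\mathcal A$ on bounded uniformly continuous functions, where it generates an analytic semigroup. By Wiener's lemma, $(\lambda+\ell)^{-1}$ is convolution with an $L^1$ function for $\operatorname{Re}\lambda>-\min\ell$. The operator $\mathcal A+\ell$ is relatively compact and maps bounded functions into $L^2$. The spectrum in this half-plane is therefore discrete, and its generalized eigenfunctions lie in $L^2$.

If $U$ is stable, $e^{t\mathcal A}$ consequently converges in norm to a projection $\Pi_Z$ onto $Z$. Fix $t_*$ with $\|e^{t_*\mathcal A}-\Pi_Z\|\le\frac14$. For small $w$, choose $g$ within $O(\|w\|_\infty)$ of the identity such that $U\circ g=U+\Pi_Zw+o(\|w\|_\infty)$. The nonlinearity is a bounded quadratic map, so the solution starting at $U+w$ satisfies

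$$\|u(t_*)-U\circ g\|_\infty\le\tfrac12\|w\|_\infty.$$

Rigid motions preserve the norm and commute with the flow. Iterating gives exponential convergence to a displaced copy of $U$.

### B. The background

Here $R$ is fixed and $\rho\to\infty$. The norm of $X$ is equivalent to $\|e^{|x|}w\|_2$. We set

$$\|h\|_*^2=\int|\nabla h|^2+(W+\kappa)|h|^2,\qquad\theta=\rho^{1/4},\qquad\Omega=\{|x|<\rho+\theta\},$$

and measure the second equation of (17) in the dual norm.

*Basic inequalities.* The decay and positivity of $\varphi$ give $W\ge c$ for $|x|\le\rho$, $W\le Ce^{\rho-|x|}$, and $0\le V_\infty-W\le Ce^{|x|-\rho}$. Integration along rays yields

$$\|h\|_{L^2(\Omega)}^2\le C\theta^2\int\big(|\nabla h|^2+W|h|^2\big). \tag{21}$$

Since $\|J\|_1\le C$ and $\|J\|_2\le C\rho^{-d/2}$, we have $\int|\hat J|^2(\kappa+|k|^2)^{-1}dk\le C\kappa^{-1/2}$. Together with the size of the support of $J$, this gives

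$$\|J*h\|_\infty\le C\kappa^{-1/4}\|h\|_*,\qquad\|J*h-h\|_2\le C\rho\|\nabla h\|_2. \tag{22}$$

*The local logistic profile.* Minimize

$$\int\tfrac12|\nabla\psi|^2+\tfrac12W\psi^2+\tfrac\kappa6(1-|\psi|)^2(1+2|\psi|)$$

over even $\psi\in1+H^1$. Truncation, the direct method and the strong maximum principle give a minimizer with

$$0<\psi\le1,\qquad-\Delta\psi+W\psi=\kappa\psi(1-\psi).$$

A trial function rising from $0$ to $1$ between radii $2\rho$ and $3\rho$ has energy $O(\rho^{d-2})$. Hence

$$\|\nabla\psi\|_2\le C\rho^{d/2-1},\qquad\|\psi\|_{L^2(\Omega)}\le C\theta\rho^{d/2-1}. \tag{23}$$

For $|x|\ge2\rho$ we have $W\le\kappa/2$. Take a ball in that region with first Dirichlet eigenvalue $\kappa/4$. Its positive eigenfunction is a subsolution at every height up to $\frac14$. Sweeping through these heights gives

$$\psi(x)\ge c\min\{1,\sqrt\kappa\,(|x|-2\rho)\}. \tag{24}$$

Let $\mathcal H=-\Delta+W-\kappa+2\kappa\psi$. The operator $\mathcal H-\kappa\psi$ annihilates the positive function $\psi$, so $\mathcal H\ge\kappa\psi$. Also $\mathcal H\ge-\Delta+W-\kappa$. Combine these bounds with weights $1-\vartheta$ and $\vartheta$, for a small fixed $\vartheta$. By (24),

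$$\langle\mathcal Hh,h\rangle\ge\vartheta\|h\|_*^2-2\vartheta\kappa\int_{|x|\le\kappa^{-1/2}/4}|h|^2\ge\frac\vartheta2\|h\|_*^2. \tag{25}$$

The last step uses $\sup_{x_1}\int|h|^2dx_2\cdots dx_d\le\|h\|_2\|\partial_1h\|_2$.

*Existence.* Consider even pairs in the ball

$$\kappa^{-1}\|f-\varphi\|_X+\kappa^{-3/8}\|h-\psi\|_*\le C_0. \tag{26}$$

There $\|Q\|_\infty=O(\kappa)$ and $\|h-\psi\|_2=O(\kappa^{-1/8})$. The derivative of (17) is

$$\mathcal S=\begin{pmatrix}\mathcal A_c+E_{11}&E_{12}\\E_{21}&-\mathcal H+E_{22}\end{pmatrix},$$

where

$$\begin{aligned}
E_{11}\tilde f&=-Q\tilde f+\varphi K_R*\tilde f-fK^\rho*\tilde f,\\
E_{12}\tilde h&=-\kappa fJ*\tilde h+\varepsilon\Theta\tilde h,\\
E_{21}\tilde f&=-hK^\rho*\tilde f+\varepsilon^{-1}(V_\infty-W)\tilde f,\\
E_{22}\tilde h&=-[Q-\kappa(\psi-1)]\tilde h-\kappa\psi(J*\tilde h-\tilde h)-\kappa(h-\psi)J*\tilde h.
\end{aligned}$$

Uniformly on (26),

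$$\|E_{11}\|=O(\kappa),\quad\|E_{12}\|=O(\kappa\theta\rho^{-d/2}),\quad\|E_{21}\|=O(\theta^2\rho^{d/2-1}),\quad\|E_{22}\|=o(1). \tag{27}$$

We check these in turn. Terms exponentially small in $\theta$ are smaller than every power of $\kappa$.

- **$E_{11}$.** Both $Q$ and $f-\varphi$ are $O(\kappa)$, and $\varphi(K_R-K^\rho)*\tilde f$ is exponentially small.
- **$E_{12}$.** For $|x|\le\theta-1$, (21) gives $|J*\tilde h|\le C\rho^{-d/2}\theta\|\tilde h\|_*$. Beyond that radius $\varphi$ is exponentially small. The part containing $f-\varphi$ is $O(\kappa^{7/4})$ by (22), and the last term is $O(\varepsilon\theta)$ by (21).
- **$E_{21}$.** On $\Omega$, use $|K^\rho*\tilde f|\le C\|\tilde f\|_X$ and $\|h\|_{L^2(\Omega)}\le C\theta\rho^{d/2-1}$, and apply (21) to the test function. The part outside $\Omega$ and the last term are exponentially small.
- **$E_{22}$.** The last two terms are $O(\rho\sqrt\kappa+\kappa^{1/8})$ by (22). The bracket is $\kappa J*(h-\psi)$, which is uniformly $o(\kappa)$, plus $Q_1=K^\rho*(f-\varphi)+\kappa(J*\psi-\psi)$. In the variable $\sqrt\kappa\,x$, the function $Q_1/\kappa$ is bounded and has $L^2$ norm $O(\kappa^{d/4}\rho^{d/2})=o(1)$. The Hölder and Sobolev inequalities make it $o(1)$ as a multiplier from $H^1$ to $H^{-1}$.

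At $(\varphi,\psi)$ the two residuals of (17) are $O(\kappa)$ and $O(\kappa^{1/2}\rho^{d/2})=o(\kappa^{3/8})$. With the weights of (26), all four errors in (27) tend to zero. Inverting $\operatorname{diag}(\mathcal A_c,-\mathcal H)$ thus turns (17) into a contraction on (26), for a large fixed $C_0$.

Elliptic regularity gives $u-\varepsilon\in H^s$ for all $s$. The potential $\mathcal V=W-\Theta+Q$ is uniformly bounded, and

$$\Delta(u-\varphi)=\mathcal V(u-\varphi)+(\mathcal V-V)\varphi.$$

The last term tends to zero uniformly, as do the $L^2$ norms of $u-\varphi$ on unit balls. Interior estimates give $u-\varphi\to0$ uniformly, together with its gradient. In particular $\dim Z=q$.

*Positivity.* Outside a fixed ball we have $\mathcal V\ge-C\kappa$, and inside it $u>0$ for large $\rho$. Testing $\Delta u=\mathcal Vu$ against the negative part $u_-$ gives

$$\|\nabla u_-\|_2^2\le C\kappa\|u_-\|_2^2.$$

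Where $u<0$ we have $\psi<|f-\varphi|/\varepsilon+|h-\psi|$. Fix any $c_1>0$. By (24), (26) and Chebyshev's inequality, the part of $\{u<0\}$ in $|x|\ge c_1\kappa^{-1/2}$ has measure $O(\kappa^{-1/4})$. Hence $|\{u<0\}|=o(\kappa^{-d/2})$. The Faber-Krahn inequality now forces $u_-=0$, and the strong maximum principle gives $u>0$.

*Stability.* Let $\mathcal E$ be the finite-dimensional spectral subspace of $\mathcal A$ for $\operatorname{Re}\lambda\ge0$. The operator $-\Delta+V_\infty+Q$ has its spectrum on $X$ in the open right half-plane. Working along a triangular basis of $\mathcal E$, we can therefore define a linear map $\Phi:\mathcal E\to X$ by

$$\Phi\mathcal Aw+(-\Delta+V_\infty+Q)\Phi w=\Theta w-fK^\rho*w.$$

Substitution shows that the injective lift $w\mapsto(\tilde f,\tilde h)=(\Phi w,(w-\Phi w)/\varepsilon)$ intertwines $\mathcal A$ with $\mathcal S$.

If $(\mathcal S-\lambda)(\tilde f,\tilde h)=(f_1,h_1)$ with $\operatorname{Re}\lambda\ge0$, then (25) and (27) give

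$$\|\tilde h\|_*\le C\|E_{21}\|\,\|\tilde f\|_X+C\kappa^{-1}\|h_1\|_*. \tag{28}$$

The coupling between cluster and background is much weaker than the relaxation rate of the background:

$$\|E_{12}\|\,\|E_{21}\|=O(\kappa\theta^3/\rho)=o(\kappa). \tag{29}$$

Let $\Pi$ be the spectral projection onto $\ker\mathcal A_c$. For the lift $(f_1,h_1)$ of an element of $Z$, estimate (28) with zero source gives $\|h_1\|_*\le C\|E_{21}\|\,\|f_1\|_X$. The first row of $\mathcal S$ then gives $\|\mathcal A_cf_1\|_X=o(1)\|f_1\|_X$, and hence

$$\|(1-\Pi)f_1\|_X=o(1)\|f_1\|_X. \tag{30}$$

Thus $\Pi\Phi:Z\to\ker\mathcal A_c$ is injective. It is onto because both spaces have dimension $q$.

Suppose $\mathcal E\ne Z$. Then there are $w\in\mathcal E\setminus Z$ and $\lambda$ with $\operatorname{Re}\lambda\ge0$ and $(\mathcal A-\lambda)w\in Z$. Let $(\tilde f,\tilde h)$ and $(f_1,h_1)$ be the lifts of $w$ and $(\mathcal A-\lambda)w$. After subtracting an element of $Z$ from $w$, we may assume $\Pi\tilde f=0$. By (28) and (29),

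$$\|(\mathcal A_c-\lambda)\tilde f-f_1\|_X=o(1)\big(\|\tilde f\|_X+\|f_1\|_X\big).$$

Applying $\Pi$ and using (30) gives $\|f_1\|_X=o(1)\|\tilde f\|_X$. On $\ker\Pi$, the resolvent of $\mathcal A_c$ is uniformly bounded for $\operatorname{Re}\lambda\ge0$. Hence $\tilde f=0$ for large $\rho$, and then $f_1$, $h_1$ and $\tilde h$ vanish too. This gives $w=0$, a contradiction. Therefore $\mathcal E=Z$, and $U$ is stable. ∎
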